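\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{note}[theorem]{Note}

\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathcal D}
\newcommand{\W}{\mathsf W}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sU}{\mathsf U}
\newcommand{\sD}{\mathsf D}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}

\begin{document}

\title{Band dilation and the fused Forrester-Baxter models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We evaluate the one-dimensional configuration sums of the $n\times n$ fused
Forrester-Baxter models, for every fusion level $n$ and every crossing
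parameter $\lambda\in\pi\mathbb Q$ with $0<\lambda<\pi/n$ or
$\pi-\pi/n<\lambda<\pi$. We show that the fused face weights have a diagonal
low-temperature limit, and we obtain the local energy in closed form. We then
express each configuration sum as an alternating sum of $q$-multinomials.

In the first range, the ground-state sums tend to the branching functions of
the cosets $(A_1^{(1)})_k\otimes(A_1^{(1)})_n/(A_1^{(1)})_{k+n}$ at admissible
level $k$. This proves the conjecture of Tartaglia and Pearce on these sums,
and gives a cancellation-free path formula for each such branching function.
In the second range we obtain finitised Virasoro characters, whose case $n=2$
was conjectured by Feh\'er, Pearce and Vittorini-Orgeas. The main step is a
dilation that pulls the bands of the model apart without changing the
generating function.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

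\subsection{Motivation}

Baxter's corner transfer matrix method reduces the local height probabilities
of a solvable lattice model to generating functions of weighted paths, the
\emph{one-dimensional configuration sums}. For the models of Andrews, Baxter
and Forrester \cite{abf}, these sums tend to the characters of the unitary
minimal models. There are two classical ways to go further. Letting the
crossing parameter be any rational multiple of $\pi$ gives the models of
Forrester and Baxter \cite{fb}, and with them all the minimal Virasoro
characters. Fusing $n\times n$ blocks of faces gives the models of Date,
Jimbo, Kuniba, Miwa and Okado \cite{djmo,djkmo}, and with them the coset
branching functions at integer level.

Much less is known when both are done at once. Write RSOS$(m,m')$ for the model
with crossing parameter $\lambda=(m'-m)\pi/m'$. Tartaglia and Pearce \cite{tp}
conjectured that for $\lambda<\pi/n$, its $n\times n$ fusion in regime III
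corresponds to the coset
\begin{equation}\label{coset}
\frac{(A_1^{(1)})_k\otimes(A_1^{(1)})_n}{(A_1^{(1)})_{k+n}},\qquad
k=\frac{nM}{M'-M}-2,\qquad (M,M')=(nm-(n-1)m',m').
\end{equation}
They also conjectured bosonic (alternating-sign) forms for the configuration
sums at finite size, extending those of Schilling \cite{schilling}. They found
the local energies for $n\le3$, and checked these cases for paths of length up
to $14$. Feh\'er, Pearce and Vittorini-Orgeas \cite{fpv} then studied $n=2$
with $\pi/2<\lambda<\pi$. There the sums appeared to finitise Virasoro
characters, and conjectured bosonic forms were checked up to length $12$.
Related polynomials and series, together with fermionic expressions, had been
obtained in \cite{sw,bmsw} by methods that do not involve the paths of the
fused model.

In this paper we prove both conjectures on the configuration sums, for all $n$.
We use the bands and the duality that Foda and Welsh \cite{fw} used for $n=1$. They read the
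weight of a path from a pattern of odd and even \emph{bands}, and they compute
generating functions by changing that pattern. Their $\mathcal B$-transform
moves neighbouring odd bands apart, their $\D$-transform exchanges odd and even
bands, and together these connect any model to a trivial seed. The
$\mathcal B$-transform also stretches the path and inserts particles, which
does not respect steps of a fixed size $n$. We dilate the bands
alone, and show that the generating function of unrestricted paths does not
change. Our seed is the model with no odd bands.

We use our own gauge and normalisations, so our formulae agree with those of
\cite{tp,fpv} only up to such choices. Our results concern face weights and
configuration sums. We make no claim about the existence of a continuum scaling
limit, and we do not treat $\pi/n<\lambda<\pi-\pi/n$.

\subsection{Overview of content of paper}

In Section \ref{PathSec} we define paths on a band structure, and their
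weights. In Section \ref{SeedSec} we treat the seed, whose generating functions
are $q$-multinomials. The dilation is carried out in Section \ref{DilSec}, and
gives the generating function of unrestricted paths on any band structure whose
odd bands are at least $n$ apart. In Section \ref{WallSec} we confine the paths
between two walls.

Section \ref{FaceSec} is independent of Sections \ref{SeedSec}--\ref{WallSec}.
There we show that our path weight is the one that the fused elliptic face
weights produce at low temperature (Theorem \ref{EnergyThm}), and we describe
the $\D$-transform. The main results are Theorems \ref{FiniteThm},
\ref{CosetThm} and \ref{VirThm}, which are stated and proved in Section
\ref{ResSec}.

Besides standard facts on theta functions, partitions and weight
multiplicities, we use three published results: the formula (\ref{multi}) for
$q$-multinomials, the elliptic binomial theorem (\ref{ellbin}), and the limit
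(\ref{vertexlim}).

\section{Paths}\label{PathSec}

\subsection{Band structures}

Fix the fusion level $n\ge1$. Integers $b$ and $c$ are \emph{adjacent} if
$|b-c|\le n$ and $b-c\equiv n\pmod2$. The \emph{window} of an adjacent pair is
\[
I(b,c)=\{t\in\Z:\ \tfrac12(b+c-n)\le t\le\tfrac12(b+c+n)\}.
\]
It contains $b$ and $c$.

A \emph{band structure} is a non-decreasing function $\rho:\Z\to\Z$ such that
$\rho(t+n)\le\rho(t)+1$ for all $t$. The band at $z$, which lies between the
heights $z$ and $z+1$, is \emph{odd} if $\rho(z+1)>\rho(z)$ and \emph{even}
otherwise. Odd bands are at least $n$ apart, so a window contains at most one.

Let $p$ and $p'$ be co-prime positive integers with $np<p'$, and set
$\kappa=p/p'$. The \emph{$(p,p')$-model} is the band structure
\[
\rho(t)=\lfloor\kappa t\rfloor\quad(0<t<p'),\qquad
\rho(t)=0\quad(t\le0),\qquad \rho(t)=p-1\quad(t\ge p').
\]
Its odd bands are those of \cite{fw}. Note that $\rho(t)=0$ for $t\le n$, and
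$\rho(t)=p-1$ for $t\ge p'-n$. An adjacent pair $(b,c)$ is \emph{admissible} if
$I(b,c)\subset[1,p'-1]$. This is the usual adjacency rule of the fused models.

\subsection{Weighting the paths}

For $a$ and $c$ both adjacent to $b$, define the \emph{local energy}
\begin{equation}\label{energy}
E^\rho(a,b,c)=\frac{|a-c|}4+\sum_{t\in I(a,b)\cap I(b,c)}\sgn(t-b)\,\rho(t),
\end{equation}
where $\sgn(0)=0$. For example, when $n=2$, we have
$E^\rho(b,b,b)=\rho(b+1)-\rho(b-1)$. On a region where $\rho$ is the constant
$r$, the sum in (\ref{energy}) is $\frac r2(a-2b+c)$.

A \emph{path} of length $N$ is a sequence $h_0,h_1,\ldots,h_{N+1}$ in which
consecutive terms are adjacent. Set
\[
Z^\rho_N(a,b,c)=\sum q^{\sum_{j=1}^N jE^\rho(h_{j-1},h_j,h_{j+1})},
\]
summed over the paths with $h_0=a$, $h_N=b$ and $h_{N+1}=c$. Then
$Z^\rho_0(a,b,c)=\delta_{ab}$, and
\begin{equation}\label{rec}
Z^\rho_{N+1}(a,b,c)=\sum_h q^{(N+1)E^\rho(h,b,c)}Z^\rho_N(a,h,b).
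\end{equation}
For the $(p,p')$-model, $X_N(a,b,c;q)$ denotes the same sum restricted to paths
in which every consecutive pair is admissible. We omit $q$ and $\rho$ when they
are understood.

\begin{lemma}\label{SymLem}
Let $\Delta=a-b+N(c-b)$ and $\rho^*(t)=-\rho(-t)$. Then
\[
Z_N^{\rho+1}(a,b,c)=q^{\Delta/2}Z_N^\rho(a,b,c),\qquad
Z_N^{\rho^*}(-a,-b,-c)=Z_N^\rho(a,b,c).
\]
\end{lemma}

\begin{proof}
The first identity follows from
\begin{equation}\label{tele}
\sum_{j=1}^N j(h_{j-1}-2h_j+h_{j+1})=\Delta .
\end{equation}
The second holds path by path.
\end{proof}

We refer to these two operations as \emph{shift} and \emph{reflection}.

\section{A seed}\label{SeedSec}

\subsection{The $q$-multinomials}

For $0\le\ell\le n$, define
\[
T_\ell(N,\mu;q)=\sum q^{\sum_{j=1}^N j\min(d_j,\,n-d_{j+1})},
\]
where $d_{N+1}=n-\ell$, and the sum is over
$d_1,\ldots,d_N\in\{0,\ldots,n\}$ with $\sum_{j=1}^N(n-2d_j)=\mu$. Removing
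$d_N$ gives the recurrence that characterises the $q$-multinomials of Schilling
\cite{schilling} and Warnaar \cite{warnaar}. In our normalisation, their result
reads
\begin{equation}\label{multi}
T_\ell(N,\mu;q)=\sum q^{\sum_{i=1}^{n-1}k_{i+1}(N-k_i)+\sum_{i=1}^\ell k_i}
\qb{N}{k_1}\qb{k_1}{k_2}\cdots\qb{k_{n-1}}{k_n},
\end{equation}
summed over $k_1+\cdots+k_n=(nN-\mu)/2$. Here the $\qb AB$ are the Gaussian
polynomials. When $N$ is understood, we write
$\bar T_\ell(\mu)=T_\ell(N,\mu;q^{-1})$.

\begin{lemma}\label{SeedLem}
If $\rho=0$ and $\epsilon=\pm1$, then
\[
Z^0_N(a,b,c)=q^{\frac n2\binom{N+1}2+\frac\epsilon4\Delta}\,
\bar T_{(n+\epsilon(c-b))/2}(\epsilon(b-a)).
\]
\end{lemma}

\begin{proof}
By reflection we may take $\epsilon=1$. Put $d_j=(n+h_{j-1}-h_j)/2$. Then
\[
\tfrac14|h_{j-1}-h_{j+1}|
=\tfrac n2-\min(d_j,n-d_{j+1})+\tfrac14(h_{j-1}-2h_j+h_{j+1}).
\]
Now use (\ref{tele}).
\end{proof}

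\subsection{Packets}

For $0\le\ell\le n$, define the \emph{packet}
\[
F_\ell(\mu)=\sum_{i=0}^\ell\bar T_i(\mu+\ell-2i),
\]
and set $F_{-1}=0$. The next lemma is the known symmetry of supernomial
coefficients \cite{sw}. Its proof uses the involution of Lascoux and
Sch\"utzenberger \cite{ls}.

\begin{lemma}\label{PacketLem}
$F_\ell(\mu)=F_\ell(-\mu)$.
\end{lemma}

\begin{proof}
Encode a term of $\bar T_i$ as a word of $N+1$ blocks. For $j\le N$ the $j$th
block is $\sU^{n-d_j}\sD^{d_j}$, and the last block is $\sU^i\sD^{\ell-i}$.
Then $F_\ell(\mu)$ is a sum over all such words with $\mu$ more letters $\sU$
than $\sD$.

Match letters as brackets, with $\sD$ opening and $\sU$ closing. A block has
the form $\sU^*\sD^*$ exactly when no matched pair lies inside it. Also,
$\min(d_j,n-d_{j+1})$ is the number of matched pairs that join block $j$ to
block $j+1$. The unmatched letters spell $\sU^\alpha\sD^\beta$ with
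$\alpha-\beta=\mu$. Replacing them by $\sU^\beta\sD^\alpha$ does not alter the
matching. This is therefore a weight-preserving involution that sends $\mu$ to
$-\mu$.
\end{proof}

The symmetry allows us to take a packet apart from its two ends in turn.

\begin{corollary}\label{PeelCor}
With $x$ running over $-\ell,-\ell+2,\ldots,\ell$,
\[
F_\ell(\mu)=\sum_{x\le0}\bar T_{-x}(\mu+x)+\sum_{x>0}\bar T_{x-1}(-\mu-x).
\]
\end{corollary}

\begin{proof}
The case $\ell=0$ is trivial. By definition,
$F_\ell(\mu)=\bar T_\ell(\mu-\ell)+F_{\ell-1}(\mu+1)$. For $\ell\ge1$, apply
this twice, each time followed by Lemma \ref{PacketLem}:
\begin{align*}
F_\ell(\mu)&=\bar T_\ell(\mu-\ell)+F_{\ell-1}(-\mu-1)\\
&=\bar T_\ell(\mu-\ell)+\bar T_{\ell-1}(-\mu-\ell)+F_{\ell-2}(\mu).
\end{align*}
The result follows by induction.
\end{proof}

\section{Dilation}\label{DilSec}

\subsection{Labels}

\begin{definition}\label{LabelDef}
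Let $b$ and $c$ be adjacent. Choose $\epsilon=\pm1$ so that $\rho(t)=\rho(b)$
for all $t\in I(b,c)$ with $\epsilon t\le\epsilon b$. This is possible because
the window contains at most one odd band. Let $\ell$ be the largest integer
such that $b+\epsilon\ell\in I(b,c)$ and $\rho(b+\epsilon\ell)=\rho(b)$, and
put $r=\rho(b)+(1+\epsilon)/2$. We call $(\epsilon,\ell,r)$ a \emph{label} of
$(b,c)$, and we set
\[
C=\frac n2\binom{N+1}2+\frac{2r-1}4\bigl(a-b+N(c-b)\bigr).
\]
\end{definition}

A pair has one label if its window contains an odd band, and two otherwise.

\begin{theorem}\label{DilThm}
For every band structure and every $N\ge0$:
\begin{enumerate}
\item[(i)] $Z^\rho_N(a,b,c)$ depends only on the restriction of $\rho$ to
$I(b,c)$;
\item[(ii)] $Z^\rho_N(a,b,c)=q^C\,\bar T_\ell(\epsilon(b-a))$ for each label
$(\epsilon,\ell,r)$ of $(b,c)$.
\end{enumerate}
\end{theorem}

Part (i) says that the odd bands outside the last window may be moved
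arbitrarily far away, even when every path has to cross them. The weights of
individual paths do change under this dilation.

Part (i) is trivial for $N=0$. The theorem therefore follows from the two
lemmas below.

\subsection{The last odd band}

\begin{lemma}
If (i) holds for a given $N$, then so does (ii).
\end{lemma}

\begin{proof}
By Lemma \ref{SymLem}, statement (ii) is invariant under shift, which sends $r$
to $r+1$. It is also invariant under reflection, which sends $(\epsilon,r)$ to
$(-\epsilon,1-r)$. So we may assume that $\epsilon=1$ and $\rho(b)=0$. If
$I(b,c)$ contains no odd band, then (i) and Lemma \ref{SeedLem} give the
result.

Otherwise $I(b,c)$ contains an odd band at some $z\ge b$, and $\ell=z-b$. By
(i), we may take $\rho(t)$ to be $0$ for $t\le z$ and $1$ for $t>z$. Put
$\tau=2z-b-n$. Then $\tau<c$, the height $\tau$ is adjacent to $b$, and
$I(b,\tau)=[z-n,z]$. For every $h$ adjacent to $b$,
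\[
E(h,b,c)=\frac{|h-c|}4+\frac{\max(\min(h,c)-\tau,0)}2
=\frac{h+c}4-\frac{\min(h,\tau)}2 .
\]
This equals $E(h,b,\tau)+(c-\tau)/4$. Hence, using (i) again,
\[
Z^\rho_N(a,b,c)=q^{N(c-\tau)/4}Z^\rho_N(a,b,\tau)
=q^{N(c-\tau)/4}Z^0_N(a,b,\tau).
\]
Since $(n+\tau-b)/2=\ell$, Lemma \ref{SeedLem} completes the proof.
\end{proof}

\subsection{Moving the other bands}

\begin{lemma}
If (ii) holds for $N$, then (i) holds for $N+1$.
\end{lemma}

\begin{proof}
Let $I(b,c)=[e,e+n]$. Let $\rho'$ agree with $\rho$ for $t\ge e$ and be
constant for $t\le e$. It suffices to show that
$Z^\rho_{N+1}(a,b,c)=Z^{\rho'}_{N+1}(a,b,c)$, since by reflection we may then
also flatten $\rho$ above $e+n$.

We compare the two sides of (\ref{rec}). The energy $E(h,b,c)$ is the same for
$\rho$ and $\rho'$. Each window $I(h,b)$ lies in $[b-n,b+n]$. So by (ii), there
is nothing to prove unless $\rho$ has an odd band at some $z$ with
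$b-n\le z<e$. There is at most one such $z$, because $e\le b$. After a shift,
$\rho=0$ on $[b-n,z]$ and $\rho=1$ on $[z+1,z+n]$, while $\rho'=1$ on both.

The only terms that can differ are those for which $I(h,b)$ contains $z$. These
have
\[
h=z+x,\qquad x=-\ell,-\ell+2,\ldots,\ell,\qquad\text{where }\ell=z+n-b.
\]
For such $h$ we have $h<c$ and $I(h,b)\cap I(b,c)\subset[z+1,z+n]$. Therefore
\[
E(h,b,c)=\tfrac14(c-h)+\tfrac12(h-2b+c)=\tfrac14h+\text{constant}.
\]

For $\rho'$, the pair $(h,b)$ has the label $(-1,(\ell+x)/2,1)$. For $\rho$, it
has the label $(1,-x,1)$ if $x\le0$, and $(-1,x-1,1)$ if $x>0$. In every case
$r=1$, so that in (ii) the exponent $C+(N+1)h/4$ is independent of $h$. Thus,
up to a common power of $q$, these terms contribute
\[
\sum_x\bar T_{(\ell+x)/2}(a-z-x)=F_\ell(a-z)
\]
for $\rho'$, and
\[
\sum_{x\le0}\bar T_{-x}(z-a+x)+\sum_{x>0}\bar T_{x-1}(a-z-x)
\]
for $\rho$. By Corollary \ref{PeelCor}, the latter is $F_\ell(z-a)$. The two
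agree by Lemma \ref{PacketLem}.
\end{proof}

\section{Restricting the paths}\label{WallSec}

From now on $\rho$ is the $(p,p')$-model, and $1\le a<p'$. Put
\[
g(h)=\tfrac14(h-\kappa h^2).
\]
We write $\sum^\pm_{a'}$ for a sum over $a'\in\pm a+2p'\Z$, in which the terms
with $a'\in-a+2p'\Z$ carry a minus sign.

\begin{proposition}\label{WallProp}
If $(b,c)$ is admissible, then
\[
X_N(a,b,c)=\sum\nolimits^\pm_{a'}q^{g(a')-g(a)}Z_N(a',b,c).
\]
\end{proposition}

\begin{proof}
Denote the right side, which is a finite sum, by $Y_N(b,c)$ for every adjacent
pair. For admissible pairs, $Y_0(b,c)=\delta_{ab}$. The $Y_N$ satisfy
(\ref{rec}), and the $X_N$ satisfy the same recurrence with $(h,b)$ required to
be admissible. So we must show that, for admissible $(b,c)$, the terms
$q^{(N+1)E(h,b,c)}Y_N(h,b)$ with $(h,b)$ inadmissible sum to zero. These terms
form two groups, either of which may be empty.

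The first group has $h+b\le n$. That is, $h=-\ell+2i$ for $0\le i\le\ell$,
where $\ell=n-b$. Here $h<c$, and $\rho=0$ on $I(h,b)$. Hence
$E(h,b,c)=(c-h)/4$, and $(h,b)$ has the label $(-1,i,0)$. By Theorem
\ref{DilThm}, the group contributes a power of $q$ times
\[
\sum\nolimits^\pm_{a'}q^{g(a')-a'/4}\sum_{i=0}^\ell\bar T_i(a'+\ell-2i)
=\sum\nolimits^\pm_{a'}q^{-\kappa a'^2/4}F_\ell(a').
\]
By Lemma \ref{PacketLem}, the terms $a'$ and $-a'$ cancel.

The second group has $h+b\ge2p'-n$. That is, $h=p'+\ell-2i$ for
$0\le i\le\ell$, where $\ell=b+n-p'$. Here $h>c$, and $\rho=p-1$ on $I(h,b)$.
Hence $E(h,b,c)=(2p-1)h/4+\text{constant}$, and $(h,b)$ has the label
$(1,i,p)$. The group contributes a power of $q$ times
\[
\sum\nolimits^\pm_{a'}q^{g(a')+(2p-1)a'/4}F_\ell(p'-a')
=\sum\nolimits^\pm_{a'}q^{\kappa a'(2p'-a')/4}F_\ell(p'-a').
\]
Now the terms $a'$ and $2p'-a'$ cancel.
\end{proof}

\section{The fused face weights}\label{FaceSec}

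\subsection{Fusion}

For $0<y<1$, define
\[
[x]=y^{\kappa x(\kappa x-1)/2}\prod_{i\ge0}(1-y^{i+\kappa x})(1-y^{i+1-\kappa x}).
\]
Up to a constant factor, this is the odd theta function
$\vartheta_1(\lambda x)$ with $\lambda=\pi\kappa$, written in the conjugate
nome $y$. We abbreviate
\[
[x\pm x']=[x+x'][x-x'],\qquad [x]_j=[x][x+1]\cdots[x+j-1].
\]

Consider sequences $h=(h_0,\ldots,h_{2n})$ with $h_s-h_{s-1}=\pm1$. For the
moment, the heights lie in $\Z+\eta$ with $\eta$ generic. The elementary face
weights of \cite{abf,fb}, suitably normalised, define operators $\W_s(u)$ on
functions $\phi$ of $h$. If $h_{s-1}\ne h_{s+1}$, then
$(\W_s(u)\phi)(h)=\phi(h)$. If $h_{s-1}=h_{s+1}=a$ and $h_s=a+\epsilon$, then
\begin{equation}\label{elem}
(\W_s(u)\phi)(h)=
\frac{[1][a-\epsilon u]\,\phi(h)+[u][a+\epsilon]\,\phi(h')}{[1+u][a]},
\end{equation}
where $h'$ is obtained by changing $h_s$ to $a-\epsilon$.

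Give the steps the parameters $u_s=s+u/2$ and $u_{n+s}=s-u/2$, for
$1\le s\le n$. Move the second group of parameters past the first by $n^2$
adjacent transpositions, applying $\W_s(u_s-u_{s+1})$ whenever the current
$u_s$ and $u_{s+1}$ are interchanged. The resulting operator preserves the
functions that depend only on $(h_0,h_n,h_{2n})=(a,b,c)$. For fixed $a$ and
$c$, its matrix on these functions is denoted $\W_{bb'}$. The fused weights of
the restricted model \cite{djmo,djkmo} are, up to gauge and a scalar factor,
the values at $\eta=0$ of those $\W_{bb'}$ whose four edges are admissible.

\subsection{A triangular factorisation}

We compute $\W_{bb'}$ by letting it act on products of theta functions, in the
spirit of Baxter's intertwining vectors and of Rosengren's treatment of
$6j$-symbols \cite{rosengren}. For a variable $z$, put
\[
\Phi(h)=\prod_{s=1}^{2n}
\bigl[z-u_s+\tfrac12\bigl(s-(h_s-h_{s-1})h_{s-1}\bigr)\bigr].
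\]

\begin{lemma}\label{ExchLem}
For arbitrary parameters, $\W_s(u_s-u_{s+1})$ acts on $\Phi$ by interchanging
$u_s$ and $u_{s+1}$.
\end{lemma}

\begin{proof}
Put $x=z+s/2$, $a=h_{s-1}$, $\epsilon=h_s-a$ and $u=u_s-u_{s+1}$. If
$h_{s+1}\ne a$, then $\Phi(h)$ is symmetric in $u_s$ and $u_{s+1}$. If
$h_{s+1}=a$, then the product of the two relevant factors is
\begin{equation}\label{twofac}
\phi_\epsilon=[x-u_s-\epsilon a/2]\,[x-u_{s+1}+1+\epsilon a/2].
\end{equation}
Changing the sign of $a$ if necessary, we may take $\epsilon=1$. We must then
show that
\[
[1][a-u]\phi_++[u][a+1]\phi_-=[1+u][a]\tilde\phi_+,
\]
where the tilde denotes the interchange. As functions of $x$, both sides are
theta functions of order two with the same quasi-periodicity. Both equal
$[u][a+1][a][1+u]$ at $x=u_s+a/2$, and both equal $[1][u-a][a][1+u]$ at
$x=u_s-a/2$. They therefore coincide.
\end{proof}

Return to the parameters of the fused weight. By (\ref{twofac}),
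$\phi_+=\phi_-$ when $u_{s+1}=u_s+1$, so $\Phi$ depends only on $(a,b,c)$.
Suppose first that $a\le c$. Then $b$ runs over $c-n,c-n+2,\ldots,a+n$. Let $m$
run over the midpoints $c-n+1,c-n+3,\ldots,a+n-1$, and put
\[
f_b(u,v)=\prod_{m<b}\Bigl[z\pm\frac{m+n+u}2\Bigr]
\prod_{m>b}\Bigl[z\pm\frac{m-n-v}2\Bigr].
\]
We claim that
\[
\Phi=f_b(u,u)\prod_{t=1}^{(c-a)/2}\Bigl[z+\frac{1-a}2-t\pm\frac u2\Bigr].
\]
For $b=c-n$, this is read off from the sequence that takes all its down steps
first. By (\ref{twofac}) with $s=n$, raising $b$ from $m-1$ to $m+1$ multiplies
both sides by the same factor. This proves the claim.

The last product is even in $u$. So Lemma \ref{ExchLem} gives
\begin{equation}\label{connect}
\sum_{b'}\W_{bb'}f_{b'}(u,u)=f_b(-u,-u).
\end{equation}
For generic $u$ and $\eta$ the $f_{b'}(u,u)$ are linearly independent, since
their values at the points $z=(b+1+n+u)/2$ form a non-singular triangular
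matrix. Thus (\ref{connect}) determines $\W$. Since $\Phi(-h)=\Phi(h)$, the
case $a>c$ leads to the same equation with $a$ and $c$ interchanged. We
therefore assume from now on that $a\le c$.

Let $H_j(\alpha)=\prod_{t=0}^{j-1}[z\pm(\alpha+t)]$. The elliptic binomial
theorem, which is a form of the Frenkel-Turaev summation \cite{ft,rosengren},
states that
\begin{equation}\label{ellbin}
H_i(\alpha)=\sum_{j+d=i}\frac{[1]_i}{[1]_j[1]_d}\,
\frac{[\alpha-\gamma]_j[\alpha+\gamma+d]_j[\alpha-\beta]_d[\alpha+\beta+j]_d}
{[\beta-\gamma-d]_j[\gamma-\beta-j]_d[\beta+\gamma]_i}\,H_j(\beta)H_d(\gamma).
\end{equation}
With $d=i-j\ge0$, define
\[
K^\tau(x;i,j)=
\frac{(-1)^d[1]_i\,[-u]_d\,[x+n+1+j]_d\,[x+i-\tau]_j\,[n+1-j-u+\tau]_j}
{[1]_j\,[1]_d\,[x+2j+1+u-\tau]_d\,[x+j+u-\tau]_j\,[n+1-i+\tau]_i}.
\]

\begin{lemma}\label{LULem}
$\W=\sA\sB$, where $\sA$ is lower triangular, $\sB$ is upper triangular, and
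\begin{align*}
\sA_{bb'}&=K^0\bigl(c-n;\tfrac12(b+n-c),\tfrac12(b'+n-c)\bigr)&&(b'\le b),\\
\sB_{bb'}&=K^u\bigl(-a-n;\tfrac12(a+n-b),\tfrac12(a+n-b')\bigr)&&(b'\ge b).
\end{align*}
At $\eta=0$, the factorisation remains valid when all three matrices are
restricted to the heights $b$ for which $(a,b)$ and $(b,c)$ are admissible.
\end{lemma}

\begin{proof}
Let $x=c-n$ and $b=x+2i$. Apply (\ref{ellbin}) with $\alpha=(x+n+1-u)/2$,
$\beta=\alpha+u$ and $\gamma=(n+1-b+v)/2$. This gives
\[
f_b(-u,v)=\sum_{j\le i}K^{(u+v)/2}(x;i,j)\,f_{x+2j}(u,v).
\]
The case $v=-u$ is $f(-u,-u)=\sA f(u,-u)$. Negating all heights interchanges
the two arguments of $f$, and so the case $v=u$ gives $f(u,-u)=\sB f(u,u)$.
Now (\ref{connect}) yields $\W=\sA\sB$.

Let $b$ and $b'$ be admissible, and let $b''\le\min(b,b')$ be inadmissible.
Then $a+b''\le n$. At $\eta=0$, the factor $[x+n+1+j]_d$ of $\sB_{b''b'}$
contains $[0]=0$. It remains to exclude poles. In the denominators of
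$\sA_{bb''}$ and $\sB_{b''b'}$, each argument that does not involve $u$ lies in
$[1,n]$ or in $[-\frac12(a+n+b'),-\frac12(b'+b'')]$. None of these is a
multiple of $p'$, because $a+n+b'<2p'$ and $b'+b''\ge(n+2-a)+(c-n)>0$. Hence
$\sA_{bb''}\sB_{b''b'}=0$.
\end{proof}

\subsection{The low-temperature limit}

Let $y\to0$ and $u\to0$, with $w=y^{-\kappa u}\ne1$ fixed. Regime III
corresponds to $0<w<1$. In this limit, $[u]$ tends to a finite non-zero value.
For an integer $x$ not divisible by $p'$,
\begin{equation}\label{asym}
|[x]|\sim y^{\nu(x)},\qquad \frac{[x+u]}{[x]}\to w^{\sigma(x)},\qquad
\frac{[x-u]}{[x]}\to w^{-\sigma(x)},
\end{equation}
where $\nu(x)=\frac12\{\kappa x\}(\{\kappa x\}-1)$,
$\sigma(x)=\frac12-\{\kappa x\}$, and $\{\cdot\}$ is the fractional part.

Take admissible heights $b'<b$. Then no integer argument in $\sA_{bb'}$ or
$\sB_{b'b}$ is a multiple of $p'$, apart from that of the single factor $[-u]$.
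Write $\asymp$ for equality of absolute values up to factors bounded away from
$0$ and $\infty$. Cancelling common factors in Lemma \ref{LULem} gives
\begin{equation}\label{offdiag}
\sA_{bb'}\asymp\frac{[b']}{[\frac b2\pm\frac{b'}2]}\prod_{b'<m<b}G_m(c),\qquad
\sB_{b'b}\asymp\frac{[b]}{[\frac b2\pm\frac{b'}2]}\prod_{b'<m<b}G_m(a)^{-1},
\end{equation}
where
\[
G_m(x)=\frac{[\frac{m+n+1}2\pm\frac x2]}{[\frac{m-n-1}2\pm\frac x2]}.
\]
Hence $\sA_{bb'}\sB_{b'b}\asymp y^V$ for a real number $V$.

\begin{lemma}\label{PosLem}
$V>0$.
\end{lemma}

\begin{proof}
Let $\zeta(x)$ be the distance from $\kappa x/2$ to the nearest integer. This
is a triangular wave of period $P=2/\kappa>2n$. We have
$\zeta(b)\ne\zeta(b')$, because $0<(b\pm b')/2<p'$. One checks directly that
\[
\nu\Bigl(\frac{x+x'}2\Bigr)+\nu\Bigl(\frac{x-x'}2\Bigr)
=\zeta(x)^2+\zeta(x')^2-\max(\zeta(x),\zeta(x')).
\]
For $0<s<\frac12$, let $\iota(x)=\iota_s(x)$ be $1$ if $\zeta(x)<s$, and $0$
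otherwise. The maximum above is
$\frac12-\int_0^{1/2}\iota(x)\iota(x')\,ds$. So (\ref{offdiag}) gives
\begin{multline}\label{Vint}
V=|\zeta(b)-\zeta(b')|\\
+\int_0^{1/2}(\iota(a)-\iota(c))
\sum_{b'<m<b}\bigl(\iota(m-n-1)-\iota(m+n+1)\bigr)\,ds.
\end{multline}
If $a=c$, we are done. So let $a<c$, and note that then $b-b'\le2n-2$. In each
period, $\iota$ rises once and falls once. We ignore the finitely many values
of $s$ for which it jumps at a point under consideration.

Suppose that $P\ge2n+2$. If $\iota$ takes different values at the ends of
$[m-n-1,m+n+1]$, then it jumps exactly once in this interval. The interval
contains $a$ and $c$, so every term of the integrand in (\ref{Vint}) is
non-negative. Hence $V>0$.

Now suppose that $P<2n+2$. Put $\delta=n+1-P/2$, so that $0<\delta<1$, and put
$\iota^*(x)=\iota(x+P/2)$. Since $\zeta(x+P/2)=\frac12-\zeta(x)$, we may write
$V=\int_0^{1/2}J(s)\,ds$, where
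\[
J(s)=|\iota^*(b)-\iota^*(b')|
+(\iota(a)-\iota(c))\sum_{b'<m<b}\bigl(\iota^*(m-\delta)-\iota^*(m+\delta)\bigr).
\]
If $\iota(a)-\iota(c)=1$, then $\iota$ falls at some $x_0\in[a,c]$, and
$\iota^*$ falls only at the points $x_0+P/2+P\Z$. Every point of $[b',b]$ is
within $n<P/2$ of both $a$ and $c$, and hence of $x_0$. So $\iota^*$ is
non-decreasing on $[b',b]$. Likewise, if $\iota(a)-\iota(c)=-1$, then $\iota^*$
is non-increasing on $[b',b]$. The intervals $[m-\delta,m+\delta]$ are disjoint
and lie in $[b',b]$. It follows that $J(s)\ge0$ in all cases.

For strict positivity, choose $[x_1,x_2]\subset[b',b]$ on which $\zeta$ runs
linearly from $\zeta(b')$ to $\zeta(b)$. If $x_1\ne b'$ and $x_2\ne b$, then
$x_1+b'$ and $x_2+b$ are distinct multiples of $P$, so that
$x_2-x_1\ge P-(b-b')>2$. Thus, in any case, $[x_1,x_2]$ contains an open
interval that meets none of the $[m-\delta,m+\delta]$. Take $x$ in this
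interval, and $s=\frac12-\zeta(x)$. Then $\iota^*(b)\ne\iota^*(b')$, and
$\iota^*$ jumps at $x$. If $\iota(a)\ne\iota(c)$, then by monotonicity this is
its only jump in $[b',b]$. So the second term of $J(s)$ vanishes, and $J(s)=1$
on an interval of values of $s$. Hence $V>0$.
\end{proof}

For an admissible pair, define the gauge factor $\Gamma(a,b)>0$ by
\[
\Gamma(a,b)^2=\bigl|[1]_{(n+a-b)/2}\,[1]_{(n-a+b)/2}\,
[\tfrac12(a+b-n)]_{n+1}\bigr|\;\bigl|[a][b]\bigr|^{-1/2}.
\]

\begin{theorem}\label{EnergyThm}
Let $np<p'$. For a fused face with four admissible edges, in the
low-temperature limit,
\[
\frac{\Gamma(a,b')\Gamma(b',c)}{\Gamma(a,b)\Gamma(b,c)}\,\W_{bb'}
\longrightarrow
\delta_{bb'}\,w^{E(a,b,c)+g(a)-2g(b)+g(c)-n(1-n\kappa)/2}.
\]
\end{theorem}

\begin{proof}
Put $\Gamma_b=\Gamma(a,b)\Gamma(b,c)$. For $b'<b$, (\ref{offdiag}) gives
$\sA_{bb'}/\sB_{b'b}\asymp\Gamma_b^2/\Gamma_{b'}^2$. So after conjugation by the
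diagonal matrix $(\Gamma_b)$, both of these entries are of order $y^{V/2}$. By
Lemma \ref{PosLem}, they tend to zero.

It remains to find the limits of the diagonal entries. Let $i=(b+n-c)/2$ and
$i'=(a+n-b)/2$, so that $I(a,b)\cap I(b,c)=[b-i,b+i']$. By Lemma \ref{LULem},
\[
\sA_{bb}=\prod_{t=1}^{i}\frac{[b-t]\,[n+1-t-u]}{[b-t+u]\,[n+1-t]},\qquad
\sB_{bb}=\prod_{t=1}^{i'}\frac{[b+t+u]\,[n+1-t]}{[b+t]\,[n+1-t+u]}.
\]
By (\ref{asym}), each has a finite limit, and their product tends to $w$ raised
to the power
\[
\sum_{t=1}^{i'}\bigl(\sigma(b+t)-\sigma(n+1-t)\bigr)
-\sum_{t=1}^{i}\bigl(\sigma(b-t)+\sigma(n+1-t)\bigr).
\]
Substitute $\sigma(t)=\rho(t)+\frac12-\kappa t$, and recall that $\rho=0$ on
$[1,n]$. The terms in $\rho$ give the sum in (\ref{energy}). The constant terms
give
\[
-i=\tfrac14(c-a)+\tfrac14(a-2b+c)-\tfrac n2 .
\]
The terms in $\kappa$ give
\[
-\kappa\bigl(i'(i'+b-n)+i(i-b-n)\bigr)=-\tfrac\kappa4(a^2-2b^2+c^2-2n^2).
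\]
These add up to the stated exponent.
\end{proof}

By summation by parts, the terms that accompany $E$ in this exponent multiply a
configuration sum only by a power of $q$. Thus the $X_N(a,b,c;q)$ are the
one-dimensional configuration sums of the fused RSOS$(p'-p,p')$ model.

\subsection{The $\D$-transform}

As in \cite{fw}, exchanging odd and even bands replaces $p$ by $p'-p$, and
inverts $q$.

\begin{lemma}\label{DLem}
Let $np<p'$. Up to powers of $q$, the one-dimensional configuration sums of the
fused RSOS$(p,p')$ model are the $X_N(a,b,c;q^{-1})$.
\end{lemma}

\begin{proof}
Let $[\,\cdot\,]'$ be defined with $1-\kappa$ in place of $\kappa$. Define $u'$
by $(1-\kappa)u'=-\kappa u$, and define $\eta'$ in the same way. For an integer
$x$ we have $[x+u']'=(-1)^{x+1}[x+u]$. These signs cancel in both coefficients
of (\ref{elem}), also when $u$ is shifted by an integer. So the two models have
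the same fused weights, at $u'$ and $u$ respectively. Since
$y^{-(1-\kappa)u'}=w^{-1}$, Theorem \ref{EnergyThm} shows that the local energy
changes sign.
\end{proof}

\section{Bosonic expressions}\label{ResSec}

\subsection{Results}

Throughout, $n\ge1$ is arbitrary, $p$ and $p'$ are co-prime with $np<p'$,
$1\le a<p'$, and $(b,c)$ is admissible. By Theorem \ref{EnergyThm} and Lemma
\ref{DLem}, the following formula evaluates every configuration sum of the
fused models with $\lambda<\pi/n$ or $\lambda>\pi-\pi/n$.

\begin{theorem}\label{FiniteThm}
Let $(\epsilon,\ell,r)$ be a label of $(b,c)$, and let $C$ be as in Definition
\ref{LabelDef}. Then for all $N\ge0$,
\begin{multline*}
q^CX_N(a,b,c;q^{-1})
=\sum_{j\in\Z}q^{j^2pp'+j(p'r-pa)}\,T_\ell\bigl(N,\epsilon(b-a+2jp');q\bigr)\\
-\sum_{j\in\Z}q^{(jp+r)(jp'+a)}\,T_\ell\bigl(N,\epsilon(b+a+2jp');q\bigr).
\end{multline*}
In particular, the right side has non-negative coefficients.
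\end{theorem}

For $n=1$, this is the bosonic expression of \cite{fb,fw}. As an illustration
with $n=2$, take $(p,p')=(2,5)$, $a=b=c=3$ and $N=3$. The label is $(-1,0,1)$,
and $C=6$. The paths $33333$, $31333$ and $33133$ have weights $6$, $5$ and
$4$, so the left side is $1+q+q^2$. The right side is
\[
(1+q+2q^2+2q^3+q^4)-q^3-q^2(1+q+q^2),
\]
which is the same.

To state the limits, let $L_\ell$ be the irreducible $A_1^{(1)}$-module of
highest weight $(n-\ell)\Lambda_0+\ell\Lambda_1$. Let $\omega^\ell_\mu(q)$ be
the generating function, by depth, of its vectors of $\mathfrak{sl}_2$-weight
$\mu$. Put $\mathcal C^\ell_\mu=q^{(\ell^2-\mu^2)/4n}\omega^\ell_\mu$. These
string functions involve only non-negative powers of $q$, and satisfy
$\mathcal C^\ell_\mu=\mathcal C^\ell_{-\mu}=\mathcal C^{n-\ell}_{\mu+n}$
\cite[Chapter 12]{kac}.

For $(m,m')=(p'-p,p')$, the parameters in (\ref{coset}) are $M=p'-np$, $M'=p'$
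and $k=M/p-2$. Every admissible level $k$ arises in this way. Up to a leading
power of $q$, the branching functions of the coset are \cite{kw,bmsw}
\[
\mathcal B^\ell_{R,a}=\sum\nolimits^\pm_{a'}
q^{(Ma'-p'R)^2/4nMp'}\,\mathcal C^\ell_{a'-R},
\]
where $1\le R<M$, $0\le\ell\le n$ and $a-R\equiv\ell\pmod2$.

We call $(b,c)$ a \emph{ground state} if its window contains no odd band.

\begin{theorem}\label{CosetThm}
Let $(b,c)$ be a ground state, and let $a\equiv b\pmod2$. Put
\[
e=\tfrac12(b+c-n),\qquad r_0=\rho(b),\qquad R=e-nr_0 .
\]
Let $\ell^*=b-e$ if $r_0$ is even, and $\ell^*=n-b+e$ if $r_0$ is odd. Then
there is a rational number $\gamma$ such that, as $N\to\infty$ through even
values,
\[
q^{-Nr_0(c-b)/2}X_N(a,b,c;q)\longrightarrow q^\gamma\,\mathcal B^{\ell^*}_{R,a}.
\]
Each triple $(R,a,\ell^*)$ that indexes a branching function arises from
exactly one choice of $(a,b,c)$.
\end{theorem}

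Theorems \ref{EnergyThm}, \ref{FiniteThm} and \ref{CosetThm} establish the
conjecture of \cite{tp} on the configuration sums. They also express each
$\mathcal B^\ell_{R,a}$ as a sum over paths with no cancellation. The case
$n=2$ of Theorem \ref{FiniteThm} gives the bosonic forms for the models of
\cite{fpv}. The next result shows that Virasoro characters appear in that range
at every fusion level. Write $(q)_i=\prod_{t=1}^i(1-q^t)$, and let
\[
\chi^{p,p'}_{r,a}=\frac1{(q)_\infty}\sum_{j\in\Z}
\bigl(q^{j^2pp'+j(p'r-pa)}-q^{(jp+r)(jp'+a)}\bigr).
\]

\begin{theorem}\label{VirThm}
If $(b,c)$ has a label $(\epsilon,0,r)$, then
\[
q^CX_N(a,b,c;q^{-1})\longrightarrow\chi^{p,p'}_{r,a}
\]
as $N\to\infty$ with $nN\equiv a-b\pmod2$. Every character with $1\le r<p$ and
$1\le a<p'$ arises in this way.
\end{theorem}

\subsection{Proofs}

\begin{proof}[Proof of Theorem \ref{FiniteThm}]
Insert Theorem \ref{DilThm}(ii) into Proposition \ref{WallProp}. This gives
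\[
X_N(a,b,c;q)=q^C\sum\nolimits^\pm_{a'}
q^{r(a'-a)/2-\kappa(a'^2-a^2)/4}\,\bar T_\ell(\epsilon(b-a')).
\]
For $a'=a-2jp'$, the exponent in the sum is $-j^2pp'-j(p'r-pa)$. For
$a'=-a-2jp'$, it is $-(jp+r)(jp'+a)$. Now replace $q$ by $q^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{CosetThm}]
Put $\ell=b-e$. The path realisation of the characters of $L_\ell$
\cite{djkmo2} states, in our notation, that
\begin{equation}\label{vertexlim}
Z^0_N(a',b,c)\longrightarrow q^{(b-a')/4}\,\omega^\ell_{a'-e}
\qquad(N\to\infty,\ N\text{ even}).
\end{equation}
The convergence is monotone in each coefficient, since appending the heights
$b,c$ to a path adds no energy when $\rho=0$.

By Proposition \ref{WallProp}, Theorem \ref{DilThm}(i) and Lemma \ref{SymLem},
\[
q^{-Nr_0(c-b)/2}X_N(a,b,c)
=\sum\nolimits^\pm_{a'}q^{g(a')-g(a)+r_0(a'-b)/2}Z^0_N(a',b,c).
\]
We have
$\omega^\ell_{a'-e}=q^{((a'-e)^2-\ell^2)/4n}\,\mathcal C^{\ell^*}_{a'-R}$.
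So the term indexed by $a'$ tends to $\mathcal C^{\ell^*}_{a'-R}$ times a power
of $q$. Up to a constant that does not depend on $a'$, the exponent is
\[
-\frac{\kappa a'^2}4+\frac{r_0a'}2+\frac{a'^2-2a'e}{4n}
=\frac{(Ma'-p'R)^2}{4nMp'}-\frac{p'R^2}{4nM}.
\]
Since $M>0$, this tends to infinity with $|a'|$. By monotonicity, only finitely
many $a'$ contribute below any given power of $q$, uniformly in $N$. We may
therefore take the limit term by term, and the first assertion follows.

The window $[e,e+n]$ lies in $[1,p'-1]$ and has $\rho=r_0$ throughout exactly
when $0\le r_0<p$, $r_0p'<ep$ and $(e+n)p<(r_0+1)p'$. The last two conditions
are equivalent to $r_0M<Rp<(r_0+1)M$. As $M$ and $p$ are co-prime, each $R$
with $1\le R<M$ determines exactly one such $r_0$, and hence one window. The
index $\ell^*$ then determines $b$ and $c$. Finally, $a\equiv b$ is equivalent
to $a-R\equiv\ell^*\pmod2$.
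\end{proof}

\begin{proof}[Proof of Theorem \ref{VirThm}]
In Theorem \ref{FiniteThm}, the exponents tend to infinity with $|j|$. So it
suffices to show that $T_0(N,\mu;q)\to1/(q)_\infty$ for fixed $\mu$. In
(\ref{multi}), put $N_i=k_i-k_{i+1}$, where $k_0=N$ and $k_{n+1}=0$. Then
\[
T_0(N,\mu;q)=\sum q^{\sum_{i<j}(j-i-1)N_iN_j}
\frac{(q)_N}{(q)_{N_0}\cdots(q)_{N_n}},
\]
summed over $\sum_iN_i=N$ and $\sum_i(n-2i)N_i=\mu$.

Fix a degree $D$, let $N$ be large, and consider a term that contributes in
degree at most $D$. Some $N_s$ is at least $N/(n+1)$, and so $N_i=0$ whenever
$|i-s|\ge2$. If $n\ne2s$, then $(n-2s)N_s$ must be balanced by a large
$N_{s\pm1}$ whose coefficient has the opposite sign. This forces $n$ to be odd,
with only $N_{(n-1)/2}$ and $N_{(n+1)/2}$ non-zero.

Thus for $n$ odd, the single term $\qb{N}{(N-\mu)/2}$ survives, and it tends to
$1/(q)_\infty$. For $n$ even, we have $s=n/2$ and $N_{s-1}-N_{s+1}=\mu/2$. With
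$A=|\mu|/2$, the limit is
\[
\sum_{i\ge0}\frac{q^{i(i+A)}}{(q)_i(q)_{i+A}}=\frac1{(q)_\infty},
\]
by the Durfee rectangle identity.

For the last assertion, let $z=\lfloor rp'/p\rfloor$. The pairs $(z,z+n)$ and
$(z+1,z+1-n)$ are admissible, with labels $(1,0,r)$ and $(-1,0,r)$
respectively. One of them has $b\equiv a\pmod2$, and we take $N$ even.
\end{proof}

\end{document}
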